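# Denoising single trial evoked potentials without a model of the background EEG

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe a method that extracts single trial evoked potentials from the electroencephalogram (EEG) using only the recorded trials and segments of spontaneous activity. The background may have any spectrum and any distribution satisfying a moment bound. The responses may change in latency, amplitude and shape.

We prove that the method does as well, up to a vanishing remainder, as the best filter that could be chosen by someone who sees the true responses. The comparison covers selections of wavelet coefficients, time-varying linear filters and two-layer neural networks of a given size. With $n$ trials the remainder is of order $\log n/\sqrt n$ under exponential tails, and $n^{-q/(2q+2)}$ when the EEG has $q\ge4$ moments. No method can improve the second rate. The constants do not depend on the number of sampling points or electrodes. The same construction corrects the bias of smoothly weighted selective and jitter corrected averages. The results are theoretical, and no recordings are analyzed.

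## 1. Introduction

An evoked potential (EP) is usually smaller than the ongoing EEG in which it is embedded. Averaging over stimuli makes it visible, but erases the differences between responses, which are the object of study in work on habituation, attention or aging.

Following an idea of Bartnik et al. [2], Quian Quiroga [1] showed that single trials become readable if one keeps a few wavelet coefficients and discards the rest. The coefficients were chosen by inspecting the average EP, and the choice was checked by applying the filter to spontaneous EEG. Later work developed the method [3], automated the choice [4, 5] and introduced nonlinear or regression steps [6, 7]. These procedures leave open how far the resulting filter is from the best one. The difficulty is that the error of a filter involves the true responses, which are never observed.

For Gaussian noise this difficulty is resolved by Stein's unbiased risk estimate [8, 9], which extends to known infinitely divisible laws [10]. The EEG contains rhythms, bursts and artifacts, and need not belong to these families. For arbitrary noise one can add a second noise segment to each trial [11], but the filter so obtained is the one suited to twice the actual noise power.

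The aim of this study is to remove both restrictions. We show that the spontaneous EEG, which served as a visual control in [1], suffices to estimate the error of nonlinear filters at the actual noise level, uniformly over the distribution of the background. Minimizing this estimate gives a filter with a finite sample guarantee. The key step is to average an unstable Fourier formula over a disc of complex frequencies.

Section 2 describes the model, and section 3 gives the mathematical tools. Section 4 presents the method, the upper and lower bounds, and a comparison with previous works. Sections 5 and 6 give two applications, and section 7 the conclusions.

## 2. Details of the model

### 2.1 Trials and test segments

A trial is a vector in $\mathbb R^p$ collecting the post-stimulus samples of one or several electrodes. We observe

$$Y_k=S_k+Z_k,\qquad k=1,\dots,n,\quad n\ge2,$$

where $S_k$ is the response and $Z_k$ the background. These $2n$ vectors are independent, and the $Z_k$ have a common unknown law. The $S_k$ need not have a common law. In particular, they may form a deterministic sequence, as in habituation.

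We also observe *test segments* $Z'_1,\dots,Z'_n$, independent of one another and distributed as the $Z_k$. They may depend on the trials in any way, so pre-stimulus segments can be used.

Let $S$ be a vector whose law is the average of the laws of the $S_k$. Let $Z$ be an independent background vector, and put $Y=S+Z$. We write $E_n$ for the mean over $k$, so that $E_nF(S,Y)$ has expectation $EF(S,Y)$.

The only further assumption concerns amplitudes. For a scale $\sigma>0$ we define the classes

$$
\begin{aligned}
\mathcal P_q:&\quad E|Z|^q\le\sigma^q,\quad E|S|^{q+1}\le\sigma^{q+1}\qquad(2\le q<\infty),\\
\mathcal P_\infty:&\quad Ee^{|Z|/\sigma}\le2,\quad Ee^{|S|/\sigma}\le2,
\end{aligned}
$$

where $|\cdot|$ is the Euclidean norm. The corresponding rates are

$$\rho_n=n^{-q/(2q+2)}\quad(q<\infty),\qquad \rho_n=\frac{\log n}{\sqrt n}\quad(q=\infty).$$

Throughout, $C$ and $c$ are positive constants depending only on $q$, and $\|X\|_2=(E|X|^2)^{1/2}$.

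### 2.2 Filters and their error

We consider filters of the form

$$f(y)=Wy+\sigma\int\omega\cos(\langle t,y\rangle+\varphi)\,d\mu(\omega,t,\varphi).\tag{1}$$

Here $W$ is a $p\times p$ matrix, and $\mu$ is a finite positive measure on unit vectors $\omega$, frequencies $t\in\mathbb R^p$ and phases $\varphi$. We identify the filter with the pair $(W,\mu)$. Its *size* is

$$\|f\|=\|W\|_{HS}+\int(1+\sigma|t|)\,d\mu,$$

where $\|W\|_{HS}^2=\sum W_{jl}^2$. The set of filters of size at most $B$ is denoted by $\mathcal F_B$.

Keeping $m$ coefficients of an orthogonal wavelet transform is a filter of size $\sqrt m$. For the biorthogonal wavelets of [1], the size is at most $\sqrt m$ times the condition number of the transform. Time-varying Wiener filters also have $\mu=0$.

The integral in (1) is a two-layer network in the sense of Barron [12]. Every smooth, compactly supported function of any set of wavelet coefficients has this form, with finite size. Smooth shrinkage rules are therefore included, as are rules that couple different coefficients.

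The error of a filter on the recorded session is

$$\mathcal E(f)=\frac1n\sum_{k=1}^n|f(Y_k)-S_k|^2 .$$

## 3. Fourier transform at complex frequencies

### 3.1 From real to complex frequencies

When the square in $\mathcal E(f)$ is expanded, the only unobserved term that depends on $f$ is the correlation between $f(Y)$ and $S$. For the nonlinear part of (1) we thus need

$$\theta(t,\omega)=E\big[\langle\omega,S\rangle e^{i\langle t,Y\rangle}\big].$$

Write $\phi_X(t)=Ee^{i\langle t,X\rangle}$. Since $\phi_Y=\phi_S\phi_Z$, we have

$$i\theta=(\partial_\omega\phi_S)\,\phi_Z=\partial_\omega\phi_Y-\phi_Y\,\frac{\partial_\omega\phi_Z}{\phi_Z}\tag{2}$$

wherever $\phi_Z\neq0$. This is the known Fourier form of Tweedie's formula for additive noise [13]; see [14] for a general calculus of such formulas.

Formula (2) cannot be used directly. The function $\phi_Z$ may have zeros, as it does for a rhythm of fixed amplitude and random phase, and it may vanish on whole regions. In the latter case the data need not even determine the law of $S$.

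However, a simple pole is integrable over the complex plane, and an analytic function equals its mean over a disc. We shall therefore average (2) over a disc. Complex frequencies were used to handle zeros in density deconvolution by Belomestny and Goldenshluger [15], under conditions on the location of the zeros. The next lemma lets us work without such conditions.

### 3.2 The logarithmic derivative

The lemma is an elementary area version of the classical estimates for logarithmic derivatives [16].

**Lemma 1.** *Let $F\not\equiv0$ be entire and let $M(r)=\max_{|z|\le r}|F(z)|$. Then*

$$\frac1\pi\int_{|z|<1}\Big|\frac{F'}{F}\Big|\,dA\le16\log\frac{M(5)}{M(1)} .$$

*Proof.* Choose $|z_0|\le1$ with $|F(z_0)|=M(1)$ and put $G(\zeta)=F(z_0+4\zeta)/M(5)$. Then $|G|\le1$ on the unit disc. Factor

$$G(\zeta)=G_0(\zeta)\prod_a\frac{\zeta-a}{1-\bar a\zeta},$$

where $a$ runs over the finitely many zeros in the open disc, counted with multiplicity. The function $G_0$ has no zeros there, and $|G_0|\le1$ by the maximum principle.

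Let $|\zeta|<1/2$. The Herglotz representation of the nonnegative harmonic function $-\log|G_0|$ gives

$$\Big|\frac{G_0'}{G_0}\Big|\le\frac{2}{(1-|\zeta|)^2}\log\frac1{|G_0(0)|}\le8\log\frac1{|G_0(0)|}.$$

The logarithmic derivative of each remaining factor has modulus

$$\frac{1-|a|^2}{|\zeta-a|\,|1-\bar a\zeta|}\le\frac{4\log(1/|a|)}{|\zeta-a|}.$$

The integral of $1/|\zeta-a|$ over $|\zeta|<1/2$ is largest for $a=0$, where it equals $\pi$. Adding the contributions, we obtain

$$\int_{|\zeta|<1/2}|G'/G|\,dA\le4\pi\log\frac1{|G(0)|}=4\pi\log\frac{M(5)}{M(1)}.$$

Returning to the variable $z$ multiplies the integral by 4. The resulting domain $|z-z_0|<2$ contains the unit disc. ∎

### 3.3 Sampling fluctuations

We use three standard inequalities [17].

- *Symmetrization.* For independent $X_k$, one has $E\sup_F(E_n-E)F\le\sqrt{2\pi}\,n^{-1}E\sup_F\sum_k\gamma_kF(X_k)$, where the $\gamma_k$ are independent standard normal variables.
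- *Sudakov–Fernique.* If all increments of one centered Gaussian process have variances no larger than those of another, its expected supremum is no larger.
- *Efron–Stein.* For a function $U$ of independent variables, $\operatorname{Var}U\le\frac12\sum_kE(U-U^{(k)})^2$, where $U^{(k)}$ is obtained by resampling the $k$-th variable.

**Lemma 2.** *Let $X_1,\dots,X_n$ be independent vectors, and let $X$ have their average law. Let $g$ be locally Lipschitz, with $|g(x)|,|g'(x)|\le H(|x|)$ for a nondecreasing function $H$. Put $N=\|(1+|X|)H(|X|)\|_2$. Then*

$$\Big\|\sup_{|\omega|\le1,\;t}\frac{\big|(E_n-E)\big[g(\langle\omega,X\rangle)e^{i\langle t,X\rangle}\big]\big|}{1+|t|}\Big\|_2\le\frac{CN}{\sqrt n}.$$

*Proof.* It suffices to bound the one-sided suprema for the four families $F_{\omega,t}(x)=\pm g(\langle\omega,x\rangle)\cos\langle t,x\rangle$ and $\pm g(\langle\omega,x\rangle)\sin\langle t,x\rangle$. Each satisfies

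$$|F_{\omega,t}(x)-F_{\omega',t'}(x)|\le H(|x|)\big(|\langle\omega-\omega',x\rangle|+|\langle t-t',x\rangle|\big).$$

Let $U_m$ be the supremum of $(E_n-E)F_{\omega,t}$ over $|\omega|\le1$ and $|t|\le2^m$, for $m\ge0$. After symmetrization, we condition on the $X_k$ and compare with the Gaussian process

$$\sqrt2\sum_kH(|X_k|)\big(\gamma_k\langle\omega,X_k\rangle+\gamma'_k\langle t,X_k\rangle\big).$$

Its expected supremum is at most $\sqrt2(1+2^m)\big(\sum_kH(|X_k|)^2|X_k|^2\big)^{1/2}$. Hence $0\le EU_m\le C2^mN/\sqrt n$.

Since $|F_{\omega,t}(x)|\le H(|x|)$, the Efron–Stein inequality gives $\operatorname{Var}U_m\le2N^2/n$. The positive part of the weighted supremum is at most

$$\sup_m2^{1-m}EU_m+\sum_m2^{1-m}|U_m-EU_m|.$$

The claim follows from the triangle inequality. ∎

## 4. Denoising of evoked potentials

### 4.1 Implementation of the method

Fix a length $L$ and a taper $\chi$ by

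$$
\begin{aligned}
L&=\sigma n^{1/(2q+2)},&\chi(x)&=\min\{1,(2-|x|)_+\}&&(q<\infty),\\
L&=16\sigma,&\chi(x)&=1&&(q=\infty).
\end{aligned}
$$

For complex $z$ put $\kappa_z(x)=e^{zx}\chi(x)$. For each pair $(t,\omega)$, the trials and test segments define two entire functions,

$$\hat w(z)=E_n\big[e^{i\langle t,Y\rangle}\kappa_z(\langle\omega,Y\rangle/L)\big],\qquad \hat v(z)=E_n\big[e^{i\langle t,Z'\rangle}\kappa_z(\langle\omega,Z'\rangle/L)\big].$$

Our estimate of $\theta$ is

$$\hat\theta(t,\omega)=\frac L\pi\int_{|z|<1}\Big(\hat w'-\hat w\,\frac{\hat v'}{\hat v}\Big)\,dA\qquad\text{if }|\hat v(0)|>\rho_n,\tag{3}$$

and $\hat\theta=0$ otherwise. A cut-off of this kind is customary in deconvolution with estimated noise [18].

For the linear part we need the matrix $\Gamma=E[YS^{T}]$. By independence,

$$\Gamma=E[YY^T]-E[ZZ^T]-(EY-EZ)(EZ)^T .$$

Let $\hat\Gamma$ be the same expression with means over trials and test segments in place of expectations. The criterion to be minimized is

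$$J(f)=E_n|f(Y)|^2-2\operatorname{tr}(W\hat\Gamma)-2\sigma\int\operatorname{Re}\big(e^{i\varphi}\hat\theta(t,\omega)\big)\,d\mu .\tag{4}$$

The method has four steps:

1. Choose a family $\mathcal F\subset\mathcal F_B$. It may depend on the data, so it can include a selection of wavelet coefficients made by hand.
2. Compute $\hat\Gamma$ and the values $\hat\theta(t,\omega)$ that the family requires.
3. Find $\hat f\in\mathcal F$ minimizing $J$ to within $\sigma^2\rho_n$.
4. Take $\hat f(Y_k)$ as the $k$-th single trial EP.

Suppose, for example, that $\mathcal F$ consists of all selections of orthogonal wavelet coefficients, and that the test segments have sample mean zero. Then (4) keeps a coefficient when its mean square in the trials exceeds twice its mean square in the test segments. This rule uses single trial power, so it retains strong activity that jitter cancels in the average.

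### 4.2 Error bounds

**Theorem 1.** *Let $2\le q\le\infty$. For every $p$ and every model in $\mathcal P_q$,*

$$\sup_{t,\omega}E|\hat\theta-\theta|\le C\sigma\rho_n\qquad\text{and}\qquad E\sup_{t,\omega}\frac{|\hat\theta-\theta|}{1+\sigma|t|}\le C\sigma\rho_n .$$

*Proof.* By scaling we take $\sigma=1$. For finite $q$ we then have $\rho_n=L^{-q}=L/\sqrt n$. Put $x=\langle\omega,S\rangle/L$ and $x'=\langle\omega,Z\rangle/L$, and define

$$u(z)=E\big[e^{i\langle t,S\rangle}\kappa_z(x)\big],\qquad v=E\hat v,\qquad w=E\hat w .$$

These functions are analytic in a neighborhood of the closed unit disc. On that disc $|u|\le C$. Moreover, $|Lu'(0)|\le E|S|\le1$.

*Step 1: effect of the taper.* We claim that

$$\sup_{|z|\le1}|w-uv|\le\frac C{\sqrt n},\qquad |Lu'(0)v(0)-\theta|\le2\rho_n .\tag{5}$$

For $q=\infty$ both left sides vanish, so let $q<\infty$. For $|z|\le1$ the function $\kappa_z$ is bounded and Lipschitz, uniformly in $z$, and $\kappa_z(0)=1$. Therefore

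$$|\kappa_z(x+x')-\kappa_z(x)\kappa_z(x')|\le|\kappa_z(x+x')-\kappa_z(x')|+|\kappa_z(x')|\,|1-\kappa_z(x)|\le C|x| .$$

By symmetry the left side is also at most $C|x'|$. It vanishes when $|x|,|x'|\le1/2$. Hence it is at most

$$C\min(|x|,|x'|)\,\big(2\max(|x|,|x'|)\big)^q\le C\big(|x||x'|^q+|x|^q|x'|\big).$$

By independence, the expectation of this bound is at most $CL^{-q-1}=C/\sqrt n$. This proves the first claim.

For the second, note that $Lu'(0)v(0)=E[\langle\omega,S\rangle\chi(x)\chi(x')e^{i\langle t,Y\rangle}]$. This differs from $\theta$ by at most

$$E\big[|S|\mathbf 1_{|S|>L}\big]+E|S|\;P(|Z|>L)\le2L^{-q}.$$

*Step 2: sampling error.* Define

$$\Delta(t,\omega)=n^{-1/2}+\sup_{|z|\le1}|\hat w-w|+\sup_{|z|\le1}|\hat v-v| .$$

With $g_j(y)=(y/L)^j\chi(y/L)$ we have

$$\hat w(z)-w(z)=\sum_{j\ge0}\frac{z^j}{j!}\,(E_n-E)\big[g_j(\langle\omega,Y\rangle)e^{i\langle t,Y\rangle}\big],$$

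and likewise for $\hat v-v$. Lemma 2 applies to $g_j$ with

$$H_j(r)=(j+1)2^j\quad(q<\infty),\qquad H_j(r)=j!\,2^{-j}e^{r/8}\quad(q=\infty).$$

In both cases the corresponding constants $N_j$ satisfy $\sum_jN_j/j!\le C$. At a fixed $(t,\omega)$, the $j$-th centered mean has standard deviation at most $N_j/\sqrt n$. Summing over $j$ gives

$$\sup_{t,\omega}\|\Delta\|_2\le\frac C{\sqrt n},\qquad\Big\|\sup_{t,\omega}\frac{\Delta}{1+|t|}\Big\|_2\le\frac C{\sqrt n}.\tag{6}$$

*Step 3: growth of $\hat v$.* Suppose $|\hat v(0)|>\rho_n$, and let $M(r)$ be the maximum modulus of $\hat v$. Then $M(1)>\rho_n$.

Let $q<\infty$. By Cauchy's inequality, the Taylor coefficients of $\hat v$ of order $j<q$ have modulus at most $M(1)$. For $j\ge q$ we have $|x|^j\chi(x)\le2^j|x|^q$, so the modulus is at most $2^jL^{-q}E_n|Z'|^q/j!$. Since $L^{-q}<M(1)$,

$$\frac{M(5)}{M(1)}\le R:=5^{q+1}+e^{10}E_n|Z'|^q .$$

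For $q=\infty$ we have directly $M(5)/M(1)\le R:=E_ne^{|Z'|}/\rho_n$.

By Lemma 1, the mean of $|\hat v'/\hat v|$ over the unit disc is at most $\Lambda=16\log R$. This variable does not depend on $(t,\omega)$. Using $\log^2r\le Cr$ for $r\ge1$, we get $\|\Lambda\|_2\le C$ for finite $q$, and $\|\Lambda\|_2\le C\log n$ for $q=\infty$. In both cases

$$Ln^{-1/2}\,\|1+\Lambda\|_2\le C\rho_n .\tag{7}$$

*Step 4: averaging over the disc.* Put

$$D=\hat w-u\hat v=(\hat w-w)+(w-uv)+u(v-\hat v).$$

By (5), $|D|\le C\Delta$ on the unit disc, and so $|D'(0)|\le C\Delta$. The integrand of (3) equals

$$u'\hat v+D'-D\,\frac{\hat v'}{\hat v}.$$

The first two terms are analytic, so their means are their values at the origin. If $|\hat v(0)|>\rho_n$, Step 3 therefore gives

$$|\hat\theta-Lu'(0)\hat v(0)|\le CL\Delta(1+\Lambda).$$

Otherwise $\hat\theta=0$, and the same difference is at most $\rho_n$. Finally, $|Lu'(0)(\hat v(0)-v(0))|\le\Delta$. Together with (5), this shows that in all cases

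$$|\hat\theta-\theta|\le3\rho_n+CL\Delta(1+\Lambda).$$

Both assertions follow from (6), (7) and the Cauchy–Schwarz inequality. ∎

We can now prove the main result.

**Theorem 2.** *Let $4\le q\le\infty$. For every $p$, every model in $\mathcal P_q$ and every nonempty family $\mathcal F\subset\mathcal F_B$,*

$$E\Big[\mathcal E(\hat f)-\inf_{f\in\mathcal F}\mathcal E(f)\Big]\le C(1+B)\,\sigma^2\rho_n .$$

The infimum is inside the expectation, so the competing filter may be chosen after seeing $S_1,\dots,S_n$.

*Proof.* Take $\sigma=1$. Introduce the unobserved session means

$$\Gamma_n=E_n[YS^T],\qquad\theta_n(t,\omega)=E_n\big[\langle\omega,S\rangle e^{i\langle t,Y\rangle}\big].$$

Apply Lemma 2 to the vectors $(S_k,Y_k)\in\mathbb R^{2p}$, with $g(x)=x$ and $H(r)=1+r$. Fourth moments are bounded, so $N\le C$. Combining this with Theorem 1 gives

$$E\sup_{t,\omega}\frac{|\hat\theta-\theta_n|}{1+|t|}\le C\rho_n .\tag{8}$$

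Each sample mean in $\hat\Gamma$ and $\Gamma_n$ averages independent vectors or matrices whose mean squared norm is at most $C$. Its root mean square error is thus at most $C/\sqrt n$. Using Cauchy–Schwarz for the product of means, we obtain $E\|\hat\Gamma-\Gamma_n\|_{HS}\le C/\sqrt n$.

Let $\eta$ be the sum of $\|\hat\Gamma-\Gamma_n\|_{HS}$ and the supremum in (8), so that $E\eta\le C\rho_n$. Expanding the square in $\mathcal E(f)$ gives the identity

$$\mathcal E(f)-J(f)-E_n|S|^2=2\operatorname{tr}\big(W(\hat\Gamma-\Gamma_n)\big)+2\int\operatorname{Re}\big(e^{i\varphi}(\hat\theta-\theta_n)\big)\,d\mu .$$

The right side has modulus at most $2\|f\|\eta$, simultaneously for all $f$. Since $E_n|S|^2$ does not depend on $f$,

$$\mathcal E(\hat f)\le\inf_{\mathcal F}\mathcal E+4B\eta+\rho_n .$$

Taking expectations ends the proof. ∎

When the responses have a common law, the best of all filters is $E[S\mid Y]$. Its error is reached in the limit.

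**Corollary.** *Fix a model in $\mathcal P_q$, $q\ge4$, with identically distributed responses, and take $\mathcal F=\mathcal F_{\log n}$. Then*

$$\limsup_{n\to\infty}E\,\mathcal E(\hat f)\le E\big|E[S\mid Y]-S\big|^2 .$$

*Proof.* Trigonometric polynomials are dense in $L^2$ of the law of $Y$, because a function orthogonal to all of them defines a finite measure with zero Fourier transform. Every vector-valued trigonometric polynomial $f$ belongs to $\mathcal F_{\log n}$ for large $n$. Since $\rho_n\log n\to0$, Theorem 2 bounds the upper limit by $E|f(Y)-S|^2$. Now let $f(Y)$ tend to $E[S\mid Y]$. ∎

We add a remark on computation. If $\mu$ is restricted to $M$ given triples $(\omega,t,\varphi)$, step 3 is a convex problem with $p^2+M$ unknowns. Following [19], the triples may be drawn independently from a distribution $\Pi$.

Indeed, consider a fixed filter with $d\mu=h\,d\Pi$ and $\|W\|_{HS}+\sup(1+\sigma|t|)h\le B$. Its Monte Carlo approximation lies in $\mathcal F_B$, is unbiased, and has variance at most $\sigma^2B^2/M$ at every $y$. The finite problem therefore competes with each such filter, at an additional expected error of at most $\sigma^2B^2/M$.

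### 4.3 Optimality of the rates

The rate $\rho_n$ is slower than $n^{-1/2}$. We show that this loss is unavoidable, even if the law of the background is known.

**Theorem 3.** *Let $p\ge2$, and let $n$ exceed a number depending only on $q$.*

*(a) For $2\le q\le\infty$ there is a pair $(t,\omega)$ such that every estimator $\tilde\theta$ satisfies*

$$\sup_{\mathcal P_q}E|\tilde\theta-\theta(t,\omega)|\ge c\,\sigma\rho_n.$$

*For finite $q$ the pair does not depend on $n$.*

*(b) For $4\le q<\infty$ and $B\ge34$, any estimates $\tilde S_1,\dots,\tilde S_n$ computed from the data satisfy*

$$\sup_{\mathcal P_q}E\Big[\frac1n\sum_k|\tilde S_k-S_k|^2-\inf_{f\in\mathcal F_B}\mathcal E(f)\Big]\ge c\,\sigma^2\rho_n .$$

*Proof.* We use Le Cam's two point method [20], with oscillating perturbations as in deconvolution theory [21]. It suffices to treat $p=2$, since further coordinates can be set to zero. By scaling, it also suffices to treat one value $\sigma=\sigma_0(q)\ge1$. The responses will be identically distributed, and the test segments independent of the trials.

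*The two models.* Put $d=1/(2\sqrt n)$. Below we choose real sequences $a,b$ and probability sequences $\alpha,\beta$ on $\{0,1,2,\dots\}$ such that

$$|a_j|\le\alpha_j,\qquad|b_j|\le\beta_j,\qquad\alpha_0\beta_0\ge\tfrac14,\qquad(a*b)_j=d\,\mathbf 1_{j=0}.\tag{9}$$

Let $\psi$ be an even probability density whose Fourier transform vanishes at $T$ and $2T$. Give the response and the background the following densities at the point $(j,x)$:

$$S:\ \ \psi(x)(\alpha_j\pm a_j\cos Tx),\qquad Z:\ \ \psi(x)(\beta_j+b_j\cos Tx).$$

The two models differ only in the sign, and they have the same background. For $\omega=(1,0)$ and $t=(0,T)$,

$$\theta^\pm=\pm\frac14\Big(\sum_jja_j\Big)\Big(\sum_jb_j\Big).\tag{10}$$

For finite $q$, take $T=3$ and $\psi(x)\propto\big(\sin(x/(2N))/x\big)^{2N}$, where $N$ is an integer with $2N>q+2$. Then $\psi$ has a moment of order $q+1$, and its Fourier transform is supported in $[-1,1]$. The transforms of $\psi$ and $\psi\cos Tx$ have disjoint supports, so $Y$ has density

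$$P^\pm(j,x)=(\psi*\psi)(x)\Big[(\alpha*\beta)_j\pm\frac d2\,\mathbf 1_{j=0}\cos Tx\Big].\tag{11}$$

It follows that

$$\int\big(\sqrt{P^+}-\sqrt{P^-}\big)^2\le\int\frac{(P^+-P^-)^2}{P^++P^-}\le\frac{d^2}{2\alpha_0\beta_0}\le2d^2 .$$

The Hellinger affinity of $n$ or fewer trials is thus at least $(1-d^2)^n\ge3/4$. By Le Cam's inequality $\int\min(P,Q)\ge\frac12(\int\sqrt{PQ})^2$, the two joint laws have overlap $\int\min(P,Q)\ge9/32$. The test segments do not change the overlap.

For $q=\infty$, take $\psi$ uniform on $[-\frac12,\frac12]$ and $T$ a multiple of $2\pi$. The convolution now has additional terms. These are supported in $|x|\le1$, and they are integrals over intervals of cosines of frequency $T$ or $2T$. Hence the probability density (11) is within $C/T$ of the true one in $L^1$. We take $T$ so large that the laws of $n$ trials change by at most $1/100$ in total variation.

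In both cases the overlap exceeds $1/4$. Every estimator therefore satisfies

$$\max_\pm E^\pm|\tilde\theta-\theta^\pm|\ge\tfrac18|\theta^+-\theta^-| .\tag{12}$$

*Part (a), $q=\infty$.* Put $K=(\log n)/12$ and

$$a_j=\sqrt d\,\frac{K^j}{j!},\qquad b_j=\sqrt d\,\frac{(-K)^j}{j!}.$$

Then $\sum_j|a_j|e^j=\sqrt d\,n^{e/12}\le1/2$ for large $n$. Let $\alpha=\beta$ equal $|a|$, with the missing mass added at $j=0$. Conditions (9) hold, and both models lie in $\mathcal P_\infty$ with $\sigma_0=2$. By (10), $\theta^\pm=\pm Kd/4$, which is of order $\log n/\sqrt n$. Now use (12).

*Part (a), $q<\infty$.* Put $\ell=n^{1/(2q+2)}$ and $r=1-1/\ell$, with $n$ so large that $\ell\ge2$. Choose

$$\alpha=(\tfrac12,\tfrac12,0,\dots),\qquad a=(\tfrac12,-\tfrac r2,0,\dots),$$

$$b_j=\rho_n(1-r)r^j,\qquad\beta_j=b_j+(1-\rho_n)\mathbf 1_{j=0}.$$

Since $\rho_n(1-r)/2=d$, conditions (9) hold. Also $\sum_jj^q\beta_j\le C\rho_n\ell^q=C$, so both models lie in $\mathcal P_q$ for some $\sigma_0(q)\ge1$. By (10), $\theta^\pm=\mp r\rho_n/8$, and (12) gives the claim.

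*Part (b).* We keep the last two models and compute $f^\pm(y)=E^\pm[S\mid Y=y]$ at $y=(j,x)$.

The second coordinate is $x/2$. To see this, note that $x\psi(x)$ also has its Fourier transform supported in $[-1,1]$, and that $(x\psi)*\psi=\frac x2(\psi*\psi)$. The calculation leading to (11) then gives $\frac x2P^\pm(j,x)$ for the numerator of the conditional expectation.

The first coordinate is $0$ for $j=0$. For $j\ge1$, the same calculation gives

$$f_1^\pm(j,x)=\frac{\beta_{j-1}\mp\frac r2\,b_{j-1}\cos Tx}{\beta_{j-1}+\beta_j}.$$

For $j\ge2$ this equals $(1\mp\frac r2\cos Tx)/(1+r)$. Thus $f_1^\pm=\lambda_j\mp\lambda'_j\cos Tx$, where the two sequences take values in $[0,1]$ and are constant for $j\ge2$.

Let $s(y)=\sin(\pi y)/(\pi y)$. The sequence $\lambda_j$ is interpolated by

$$\lambda_2+(\lambda_0-\lambda_2)s(y_1)+(\lambda_1-\lambda_2)s(y_1-1),$$

and similarly for $\lambda'_j$. Since $s(y)=\frac1{2\pi}\int_{-\pi}^\pi\cos(\tau y)\,d\tau$, this writes $f_1^\pm$ as a sum of six terms. Each is a coefficient of modulus at most 1 times an average of cosines with $|t|\le\sqrt{\pi^2+9}<4.5$. Hence $\|f^\pm\|\le\frac12+6\cdot5.5<34$, so $f^\pm\in\mathcal F_B$.

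The conditional expectation of $S_k$ given all the data is $f^\pm(Y_k)$. The expectation in (b) is therefore at least

$$\frac1n\sum_kE^\pm|\tilde S_k-f^\pm(Y_k)|^2 .$$

On the set $\{j\ge2\}$, the two laws (11) coincide with a measure $Q$ of mass $\rho_nr(1+r)/2\ge3\rho_n/8$. Since $\int(\psi*\psi)\cos^2Tx\,dx=1/2$,

$$\int|f^+-f^-|^2\,dQ\ge\Big(\frac r{1+r}\Big)^2\cdot\frac12\cdot\frac{3\rho_n}8\ge\frac{\rho_n}{48}.$$

The data other than $Y_k$ are independent of $Y_k$, and their two laws have overlap at least $1/4$. Using $|\tilde S_k-f^+|^2+|\tilde S_k-f^-|^2\ge\frac12|f^+-f^-|^2$, we obtain

$$\sum_\pm E^\pm|\tilde S_k-f^\pm(Y_k)|^2\ge\frac14\cdot\frac12\cdot\frac{\rho_n}{48}.$$

Averaging over $k$ proves (b). ∎

### 4.4 Comparison with previous works

Once their coefficients are selected, the methods of [1, 3, 4] apply one linear filter to all trials. Theorem 2 covers that filter however it was selected, provided $B$ is at least its size. Our expected error thus exceeds theirs by at most the stated remainder, and section 5 shows that it can be smaller by an unbounded factor. We know of no comparable guarantee for the methods of [5, 6, 7].

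The closest work concerns denoising without clean examples, reviewed in [22]. Choosing a filter by minimizing an estimate of its error goes back to Stein [8] and, for wavelets, to Donoho and Johnstone [9]. The extensions in [10, 13] use a known noise law.

Moran et al. [11] need only samples of the noise, but their procedure targets $E[S\mid Y+Z']$ rather than $E[S\mid Y]$. Their correction for weaker added noise is derived for Gaussian laws. Monroy et al. [23] obtain exact identities for exponential families, and moment matching conditions for other additive noises. A later variant learns the added noise [24]. To our knowledge, Theorems 1–3 give the first dimension-free bounds at the actual noise level that hold uniformly over all noise laws with given moments, and the first matching lower bounds.

Another route is to estimate the law of $S$ first. Vashistha et al. [25] do this for a known noise law, under two-sided decay conditions on $\phi_Z$ and a smooth signal density. Their bound for the excess error is logarithmic for Gaussian noise. Our method needs neither condition, and it applies even when the law of $S$ cannot be identified.

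For known Gaussian noise in a fixed dimension, empirical Bayes methods reach an excess error of nearly $1/n$ [26, 27], which is better than our bound in that special case. These rates, like those of [25], are measured against $E[S\mid Y]$. Ours is measured against $\mathcal F_B$, and the two benchmarks agree when $E[S\mid Y]$ belongs to that class.

## 5. Application to responses masked by an alpha rhythm

The following idealized example shows what can be gained from the non-Gaussian structure of the background.

Let $e_1,e_2$ be orthonormal vectors representing a cosine and a sine at the alpha frequency. The background has fixed amplitude and a uniformly distributed phase $\Phi$. The response has the same frequency and is present with probability one half:

$$Z=e_1\cos\Phi+e_2\sin\Phi,\qquad S=\xi e_1,\qquad P(\xi=0)=P(\xi=1)=\tfrac12 .$$

*Linear filters.* The coordinate $\sin\Phi$ is uncorrelated with $\xi$ and with $\xi+\cos\Phi$. Since $\operatorname{Var}\xi=1/4$ and $\operatorname{Var}\cos\Phi=1/2$, the smallest error of an affine filter is

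$$\frac{\frac14\cdot\frac12}{\frac14+\frac12}=\frac16 .$$

By the law of large numbers, this is also the limiting error of the best affine filter chosen in hindsight. No selection of wavelet coefficients common to all trials can do better.

*Separate thresholding of coefficients.* In any basis, a coefficient of $Y$ has the form $a\xi+A\cos(\Phi-\Phi_0)$ with $A\ge|a|$. For at least one coefficient $a\ne0$, and its two conditional laws overlap. Every rule that treats the coefficients separately therefore has an error bounded below by a positive constant depending on the basis.

*Added noise.* For an independent copy $Z'$, the sum $Z+Z'$ has a positive density almost everywhere on the disc of radius 2. Hence $Y+Z'$ does not determine $\xi$, and the target of [11] has positive error. Averaging that target over $Z'$ does not remove the error. Indeed, $E[\xi\mid Y+Z']$ lies in $[0,1]$, so its average can equal $\xi$ almost surely only if it already does.

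*The present method.* The trial $Y$ lies on one of two circles, which meet in only two points. It thus determines $S$ almost surely. By the Corollary, $E\,\mathcal E(\hat f)\to0$, although the method is given neither the frequency of the rhythm nor the shape of the response.

## 6. Application to selective and jitter corrected averages

In [1], trials resembling the average were selected and aligned, following Woody [28]. Such an average has the form

$$\frac1n\sum_k\sum_\tau a_\tau(Y_k)\,T_\tau Y_k,$$

where $T_\tau$ is the cyclic shift by $\tau$ samples and $a_\tau$ is the weight given to that shift.

The weights depend on the background, which therefore no longer cancels. For example, let $S=0$, let $Z$ be standard white Gaussian noise, and use a single smooth weight $a(\langle m,y\rangle)$ with template $m$. Gaussian integration by parts gives the expected average $m\,Ea'(\langle m,Z\rangle)$, which is a multiple of the template. This kind of model bias is analyzed in [29].

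The quantity of interest is the same average formed with the true responses,

$$A=\frac1n\sum_k\sum_\tau a_\tau(Y_k)\,T_\tau S_k .$$

Suppose that the weights have representations

$$a_\tau(y)=\int\cos(\langle t,y\rangle+\varphi)\,d\mu_\tau,\qquad\sum_\tau\int(1+\sigma|t|)\,d\mu_\tau\le B .$$

With $\epsilon_j$ the $j$-th coordinate vector, define

$$\hat A_j=\sum_\tau\int\operatorname{Re}\big(e^{i\varphi}\,\hat\theta(t,T_\tau^{T}\epsilon_j)\big)\,d\mu_\tau .$$

Replacing $\hat\theta$ by $\theta_n$ in this expression gives exactly $A_j$. Hence, for $q\ge4$, inequality (8) yields

$$E\max_j|\hat A_j-A_j|\le CB\sigma\rho_n .$$

Because (8) is uniform, the weights may be built from a template estimated on the same trials. In particular, if there is no response, the corrected average tends to zero for every background in the class. The bound applies to smooth weights. A sharp acceptance threshold must first be smoothed, and $B$ grows with its steepness.

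## 7. Conclusions

Segments of spontaneous EEG suffice to compare the single trial errors of linear and nonlinear filters, without a model of the background. This replaces the choice of wavelet coefficients by a criterion whose minimizer nearly matches the best filter of a given size chosen with knowledge of the responses.

For a background with $q\ge4$ moments and a fixed size $B\ge34$, the excess error $n^{-q/(2q+2)}$ is minimax optimal. Under exponential tails it is at most of order $\log n/\sqrt n$. In that case we proved optimality for the estimation of $\theta$, but not for the excess error itself.

The results assume that the response is added to an independent background, and that the test segments have the law of that background. They do not cover resetting or suppression of the ongoing rhythms by the stimulus. The size of a good filter may grow with the complexity of the signals. Finally, the constants were not optimized, so the bounds do not certify the method for sessions of a few tens of trials. Its performance in that regime has to be assessed on recordings.
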